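\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\s{\mathbb{S}}
\def\h{\mathbb{H}}
\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\p{\mathbb{P}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Twisted products of Legendrian submanifolds and generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, Li and Urbano on products of two Legendrian immersions along a Legendre curve. The Legendrian property, the metric and the angle of the product are read from one matrix identity. The characterization of the $SO(n_1+1)\times SO(n_2+1)$-invariant Legendrian submanifolds is reduced to the fact that an invariant function on the real sphere depends on one variable. No classification of orbits is needed, and singular orbits are covered by the same argument. The proof also applies in anti De Sitter space.
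\end{abstract}

\section{Introduction}

Let $\s^{2n+1}$ be the unit sphere of $\c^{n+1}$, let $\langle,\rangle$ be the Euclidean metric and let $\Lambda_z(v)=\langle v,iz\rangle$. An immersion $\phi:M^n\rightarrow\s^{2n+1}$ is {\em Legendrian} when $\phi^*\Lambda=0$; for $n=1$ one speaks of a {\em Legendre curve}. Such immersions project to Lagrangian submanifolds of $\c\p^n$ and are the links of Lagrangian cones in $\c^{n+1}$. They are therefore a source of examples for the variational problem of Oh [O], whose solutions are the Hamiltonian-minimal Lagrangian submanifolds.

Two Legendrian immersions $\psi_1$, $\psi_2$ and a Legendre curve $\gamma=(\gamma_1,\gamma_2)$ in $\s^3$ can be combined into the map $(\gamma_1\psi_1,\gamma_2\psi_2)$. In 2004, following a similar construction in $\c^n$ by Castro and Urbano [CU], Castro, Li and Urbano [CLU, Theorem 1] proved that this map is Legendrian and found its metric and its angle. They also showed that, for $n_1,n_2\geq 2$, every Legendrian submanifold invariant under $SO(n_1+1)\times SO(n_2+1)$ is locally of this type, with real spheres as factors. In 2009 Anciaux and Castro [AC] studied the Euclidean versions further. In 2010 Haskins and Kapouleas [HK] named the construction the {\em twisted product} and analyzed the invariant special Legendrian examples for all dimensions of the factors. In 2026 Li and Zhang [LZ] studied it for more general curves and factors.

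In [CU], [CLU] and [HK] the characterization starts by determining the isotropic orbits of the group. In [CLU] this means solving a system indexed by pairs of elements of the Lie algebra, and then moving each point to a normal form in $\c^2$. One must still show that the normal forms fill a smooth curve which parametrizes the submanifold. This last step is only asserted there, and it needs additional care at the orbits of lower dimension.

Our purpose is to give a proof from which all these steps are absent. After multiplication by a constant, a Legendrian immersion is locally a graph over the real sphere $\s^n$, described by one function $h$ (Lemma 2). Invariance says that $h$ depends only on the polar angle $s$ in $(\cos s\,x,\sin s\,y)$, and the curve $\gamma$ is then given by an explicit formula. The only theorem used is the inverse function theorem. For the first half of the result, we replace the three separate verifications of [CLU] by one factorization of a unitary matrix.

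The ingredients are classical. Lemma 2 is the version for cones of the description of Lagrangian submanifolds as gradient graphs (see [HL], and [H] for the Legendrian formulation with 1-jets). The identity $\langle X\phi,i\phi\rangle=0$ used below is the usual moment map constraint (see [D], [HP]). Unitary frames appear in [CLU] and [HR], and our factorization is a rearrangement of the determinant computation of [CU] and [CLU]. What we contribute is the use of the generating function in place of the study of the orbits.

Section 2 contains the two lemmas and Section 3 the proof of the theorem. In Section 4 we recover the equation of the contact minimal products, and in Section 5 we prove the hyperbolic analogue, which is stated without proof in [CLU].

\section{Legendrian immersions versus frames and functions}

The Hermitian product of $\c^{n+1}$ is $(v,w)=\langle v,w\rangle-i\,\omega(v,w)$, where $\omega=d\Lambda/2$ is the Kaehler form. Given a smooth map $\phi:(M^n,g)\rightarrow\s^{2n+1}$ and a $g$-orthonormal basis $\{e_1,\dots,e_n\}$ at a point, we form the square matrix with columns
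\[
F_\phi=\{\phi,\phi_*e_1,\dots,\phi_*e_n\}.
\]

\begin{lemma}
The map $\phi$ is a Legendrian isometric immersion if and only if $F_\phi$ is unitary at every point.
\end{lemma}
{\it Proof:\/} We have $(\phi,\phi)=1$ and $(\phi_*e_k,\phi)=i\Lambda(\phi_*e_k)$. So $F_\phi$ is unitary everywhere exactly when $\phi^*\Lambda=0$, $\phi^*\langle,\rangle=g$ and $\phi^*\omega=0$. The third condition is the differential of the first.$_\diamondsuit$
\vspace{0.2cm}

When $M$ is oriented, the {\em Legendrian angle} $\beta_\phi$ is defined modulo $2\pi$ by $e^{i\beta_\phi}=\det F_\phi$, using positive bases.

\begin{lemma}
Let $\phi:M^n\rightarrow\s^{2n+1}$ be a Legendrian immersion and $m\in M$. There is a constant $c\in\c$, $|c|=1$, such that $u=\re(c\phi)/|\re(c\phi)|$ is a diffeomorphism from a neighborhood of $m$ onto an open set $V\subset\s^n\subset\r^{n+1}$. In this chart
\begin{equation}\label{eq:graph}
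c\,\phi=\frac{w}{|w|},\qquad w=u+i\,(2h\,u+\nabla h),
\end{equation}
for some $h\in C^\infty(V)$, where $\nabla$ is the gradient of $\s^n$.
\end{lemma}
{\it Proof:\/} Put $F=F_\phi(m)$. For $|c|=1$ we have $2c\re(cF)=c^2F+\bar F$, whose determinant is a polynomial in $c$ with leading coefficient $\det F\neq0$. Choose $c$ with $\re(cF)$ invertible. Then $\re(c\phi)$ and its $n$ derivatives are linearly independent at $m$, so $u$ is defined near $m$ and is a local diffeomorphism.

Write $w=c\phi/|\re(c\phi)|=u+iv$. The equation $\langle d\phi,i\phi\rangle=0$ is preserved on multiplying $\phi$ by $c$ and by a real function, so $\langle dv,u\rangle=\langle v,du\rangle$. Hence $h=\langle u,v\rangle/2$ satisfies $dh=\langle v,du\rangle$. Thus the components of $v$ normal and tangent to $\s^n$ are $2hu$ and $\nabla h$.$_\diamondsuit$

\section{A short proof of the twisted product theorem}

Let $n=n_1+n_2+1$. The group $G=SO(n_1+1)\times SO(n_2+1)$ acts on $\c^{n_1+1}\times\c^{n_2+1}$ by real block diagonal matrices. We write $X=(X_1,X_2)$ for the elements of its Lie algebra. Since the result is local, we use the infinitesimal form of invariance, which is also the one used in the proof in [CLU].

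\begin{definition}
An immersion $\phi:M^n\rightarrow\s^{2n+1}$ is {\em $G$-invariant} if $X\phi(m)\in\phi_*(T_mM)$ for all $m\in M$ and all $X$.
\end{definition}
This holds whenever $G$ preserves the set $\phi(M)$. Otherwise $(t,m)\mapsto e^{tX}\phi(m)$ would immerse an open subset of $\r\times M$ into $\phi(M)$, which has zero $(n+1)$-dimensional measure.

\begin{theorem}[Castro, Li and Urbano]\
\begin{enumerate}
\item Let $\psi_j:(N_j,g_j)\rightarrow\s^{2n_j+1}$, $j=1,2$, be Legendrian isometric immersions of oriented manifolds of dimensions $n_j\geq0$, and let $\gamma:I\rightarrow\s^3$ be a Legendre curve. On the open subset of $I\times N_1\times N_2$ where $\gamma_1^{n_1}\gamma_2^{n_2}\neq0$,
\[
\phi(s,p,q)=(\gamma_1(s)\psi_1(p),\gamma_2(s)\psi_2(q))
\]
is a Legendrian immersion into $\s^{2n+1}$, with metric and angle
\begin{gather}
g=|\gamma'|^2ds^2+|\gamma_1|^2g_1+|\gamma_2|^2g_2,\label{eq:metric}\\
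\beta_\phi\equiv n_1\pi+\beta_\gamma+n_1\arg\gamma_1+n_2\arg\gamma_2+\beta_{\psi_1}+\beta_{\psi_2}\pmod{2\pi}.\label{eq:angle}
\end{gather}
\item Let $n_1,n_2\geq1$. A Legendrian immersion $\phi:M^n\rightarrow\s^{2n+1}$ is $G$-invariant if and only if each point of $M$ has a neighborhood which is the image of a smooth map $P:I\times B_1\times B_2\rightarrow M$, with $B_j$ open in $\s^{n_j}$, such that
\begin{equation}\label{eq:model}
\phi(P(s,x,y))=(\gamma_1(s)\,x,\gamma_2(s)\,y)
\end{equation}
for some Legendre curve $\gamma:I\rightarrow\s^3$.
\end{enumerate}
\end{theorem}
By part 1, the right side of (\ref{eq:model}) is an immersion where $\gamma_1\gamma_2\neq0$, so there $P$ is a local diffeomorphism and $(s,x,y)$ are local coordinates on $M$. At the zeros of $\gamma_1\gamma_2$, which are the singularities pointed out in [CLU], formula (\ref{eq:model}) still describes a full neighborhood in $M$, in the manner of polar coordinates.
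\vspace{0.2cm}

{\it Proof of 1:\/} Let $\{e_k\}$ and $\{e'_l\}$ be positive orthonormal bases on $N_1$ and $N_2$. Then $\{\partial_s/|\gamma'|,\,e_k/|\gamma_1|,\,e'_l/|\gamma_2|\}$ is a positive orthonormal basis for the metric $g$ defined by (\ref{eq:metric}). Put $\epsilon_j=\gamma_j/|\gamma_j|$. Since $\psi_j$ is the first column of $F_{\psi_j}$, differentiating $\phi$ along this basis gives
\begin{equation}\label{eq:factor}
F_\phi=
\begin{pmatrix}F_{\psi_1}&0\\0&F_{\psi_2}\end{pmatrix}
\begin{pmatrix}
\gamma_1&\gamma_1'/|\gamma'|&0&0\\
0&0&\epsilon_1I_{n_1}&0\\
\gamma_2&\gamma_2'/|\gamma'|&0&0\\
0&0&0&\epsilon_2I_{n_2}
\end{pmatrix}.
\end{equation}
Moving the row of $\gamma_2$ up past $n_1$ rows turns the last matrix into ${\rm diag}(F_\gamma,\epsilon_1I_{n_1},\epsilon_2I_{n_2})$. So $F_\phi$ is unitary, and by Lemma 1 the map $\phi$ is a Legendrian immersion inducing $g$. The determinant of (\ref{eq:factor}) is (\ref{eq:angle}).$_\diamondsuit$
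\vspace{0.2cm}

{\it Proof of 2:\/} If (\ref{eq:model}) holds, then $X\phi=\phi_*P_*(0,X_1x,X_2y)$ at $P(s,x,y)$, so $\phi$ is invariant.

Conversely, let $\phi$ be invariant and use Lemma 2 to identify a neighborhood of a given point $m$ with $V\subset\s^n$. As $X\phi$ is tangent, $\langle X\phi,i\phi\rangle=0$. Since $w=u+iv$ is a multiple of $\phi$ and $X$ is real and skew-symmetric,
\begin{equation}\label{eq:invariant}
0=\langle Xw,iw\rangle=-2\langle Xu,v\rangle=-2\,dh(Xu).
\end{equation}

Take polar coordinates $P(s,x,y)=(\cos s\,x,\sin s\,y)$ on $\s^n$, restricted to a connected open product $I\times B_1\times B_2$ whose image is a neighborhood of $u(m)$ in $V$. (Use a small interval and small balls, except that $B_j=\s^{n_j}$ if the $j$-th component of $u(m)$ in $\r^{n_1+1}\times\r^{n_2+1}$ is zero.) We have $Xu=P_*(0,X_1x,X_2y)$, and $X_1x$, $X_2y$ are arbitrary tangent vectors to the two spheres. So (\ref{eq:invariant}) says that $h\circ P=k(s)$ is a function of $s$ alone.

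The vector $P_s=(-\sin s\,x,\cos s\,y)$ has length one and is orthogonal to the $x$ and $y$ directions. Therefore $\nabla h=k'(s)P_s$ where $\sin s\cos s\neq0$, and everywhere by continuity. Substituting in (\ref{eq:graph}) we obtain (\ref{eq:model}), with
\begin{equation}\label{eq:curve}
\gamma=\bar c\,\frac{a}{|a|},\qquad a=(1+2ik)(\cos s,\sin s)+ik'(-\sin s,\cos s).
\end{equation}
The curve $\gamma$ is regular because $\re(c\gamma)/|\re(c\gamma)|=(\cos s,\sin s)$, and it is Legendre because $\langle\gamma',i\gamma\rangle=\Lambda(\phi_*P_s)=0$.$_\diamondsuit$

\begin{remark}
{\rm Formula (\ref{eq:curve}) is (\ref{eq:graph}) for $n=1$. Thus part 2 just says that the generating function of an invariant Legendrian immersion is that of a Legendre curve, composed with the polar angle. The hypothesis $n_1,n_2\geq2$ of [CLU] is not needed.}
\end{remark}

\section{C-minimal twisted products}

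Let $\sigma$ be the second fundamental form of a Legendrian immersion $\phi$, let $H$ be its mean curvature vector and let $J$ be multiplication by $i$. Following [CLU], $\phi$ is {\em C-minimal} if ${\rm div}\,JH=0$. This is the condition for its projection to $\c\p^n$ to be Hamiltonian-minimal.

We recall its standard expression in terms of the angle. Differentiating $\phi^*\Lambda=0$ and $\phi^*\omega=0$ shows that $\sigma$ is orthogonal to $J\phi$ and that $\langle\sigma(\cdot,\cdot),J\cdot\rangle$ is totally symmetric. From $i\,d\beta_\phi={\rm Trace}\,(\bar F_\phi^{\,t}\,dF_\phi)$ we then get
\[
d\beta_\phi(v)=\sum_k\langle\sigma(v,e_k),Je_k\rangle=n\langle H,Jv\rangle ,
\]
that is, $nH=J\nabla\beta_\phi$. So $\phi$ is C-minimal when $\beta_\phi$ is harmonic, minimal when $\beta_\phi$ is locally constant, and conversely.

\begin{corollary}[{[CLU, Corollary 1]}]
In part 1 of Theorem 1, let $\psi_1$ and $\psi_2$ be C-minimal, suppose $\gamma_1\gamma_2\neq0$, and choose the parameter $t$ of $\gamma$ so that $|\gamma'|=|\gamma_1|^{n_1}|\gamma_2|^{n_2}$. Then $\phi$ is C-minimal if and only if
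\begin{equation}\label{eq:ode}
\gamma'=e^{i(\lambda+\mu t)}\,\bar\gamma_1^{\,n_1}\bar\gamma_2^{\,n_2}\,(-\bar\gamma_2,\bar\gamma_1)
\end{equation}
for some $\lambda,\mu\in\r$. It is minimal if and only if $\psi_1$ and $\psi_2$ are minimal and (\ref{eq:ode}) holds with $\mu=0$.
\end{corollary}
{\it Proof:\/} Let $\theta=\beta_\gamma+n_1\arg\gamma_1+n_2\arg\gamma_2$. The second column of the unitary matrix $F_\gamma$ is $e^{i\beta_\gamma}(-\bar\gamma_2,\bar\gamma_1)$, so (\ref{eq:ode}) means $\theta\equiv\lambda+\mu t$. The volume element of (\ref{eq:metric}) is $|\gamma'|^2\,dt\,dN_1\,dN_2$, and hence (\ref{eq:angle}) gives
\[
\Delta\beta_\phi=\frac{\theta''}{|\gamma'|^2}+\frac{\Delta_1\beta_{\psi_1}}{|\gamma_1|^2}+\frac{\Delta_2\beta_{\psi_2}}{|\gamma_2|^2}=\frac{\theta''}{|\gamma'|^2}.
\]
This proves the first claim. The second follows from (\ref{eq:angle}), since $\theta$, $\beta_{\psi_1}$ and $\beta_{\psi_2}$ depend on separate variables.$_\diamondsuit$

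\section{The complex hyperbolic case}

Now change the sign of the last term in the Hermitian product, and define $\langle,\rangle$, $\Lambda$, $F_\phi$ and $\beta_\phi$ as before. Let $\h^{2n+1}_1=\{z\,/\,(z,z)=-1\}$, and let $\r\h^n$ be the set of its real points with positive last coordinate. The following is [CLU, Theorem 2].

\begin{theorem}
Theorem 1 remains true when $\s^{2n+1}$, $\s^{2n_2+1}$, $\s^3$, $\s^{n_2}$ and $SO(n_2+1)$ are replaced by $\h_1^{2n+1}$, $\h_1^{2n_2+1}$, $\h^3_1$, $\r\h^{n_2}$ and the identity component of $SO(n_2,1)$, with $|\gamma'|^2=|\gamma_1'|^2-|\gamma_2'|^2$.
\end{theorem}
{\it Proof:\/} In Lemma 1, the condition is now that the columns of $F_\phi$ have Gram matrix ${\rm diag}(-1,1,\dots,1)$. Identity (\ref{eq:factor}) is unchanged. It shows that the Gram matrix of $F_\phi$ is that of $F_\gamma$ followed by an identity block, and part 1 follows.

In Lemma 2, the squares of $\re\phi(m)$ and $\im\phi(m)$ add up to $-1$, so one of these vectors is timelike. Hence $\re(c\phi(m))$ is timelike with positive last coordinate for an open arc of values of $c$, and we choose $c$ in this arc with $\re(cF)$ invertible. Normalizing gives a chart $u$ with values in $\r\h^n$. Again $dh=\langle v,du\rangle$ for $h=\langle u,v\rangle/2$, so $c\phi$ is a positive multiple of $w=u+i(\nabla h-2hu)$. Equation (\ref{eq:invariant}) is unchanged, and the proof of part 2 applies with $P(s,x,y)=(\sinh s\,x,\cosh s\,y)$. It gives $\gamma=\bar c\,a/\sqrt{-\langle a,a\rangle}$, where
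\[
a=(1-2ik)(\sinh s,\cosh s)+ik'(\cosh s,\sinh s).\ _\diamondsuit
\]

\begin{thebibliography}{CLU}

\bibitem[AC]{AC} H. Anciaux and I. Castro, {\em Construction of Hamiltonian-minimal Lagrangian submanifolds in complex Euclidean space}, arXiv:0906.4305.

\bibitem[CLU]{CLU} I. Castro, H. Li and F. Urbano, {\em Hamiltonian-minimal Lagrangian submanifolds in complex space forms}, Pacific J. Math. {\bf 227} (2006), 43--63. Statements are numbered as in arXiv:math/0412046.

\bibitem[CU]{CU} I. Castro and F. Urbano, {\em On a new construction of special Lagrangian immersions in complex Euclidean space}, Quart. J. Math. {\bf 55} (2004); arXiv:math/0403108.

\bibitem[D]{D} Y. Dong, {\em Hamiltonian-minimal submanifolds in Kaehler manifolds with symmetries}, arXiv:math/0412229.

\bibitem[HL]{HL} R. Harvey and H.B. Lawson, {\em Calibrated geometries}, Acta Math. {\bf 148} (1982), 47--157.

\bibitem[H]{H} M. Haskins, {\em The geometric complexity of special Lagrangian $T^2$-cones}, arXiv:math/0307129.

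\bibitem[HK]{HK} M. Haskins and N. Kapouleas, {\em Twisted products and $SO(p)\times SO(q)$-invariant special Lagrangian cones}, arXiv:1005.1419. See also {\em Closed twisted products and $SO(p)\times SO(q)$-invariant special Lagrangian cones}, Comm. Anal. Geom. {\bf 20} (2012).

\bibitem[HP]{HP} M. Haskins and T. Pacini, {\em Obstructions to special Lagrangian desingularizations and the Lagrangian prescribed boundary problem}, arXiv:math/0609352.

\bibitem[HR]{HR} F. H\'elein and P. Romon, {\em Hamiltonian stationary tori in the complex projective plane}, arXiv:math/0310095.

\bibitem[LZ]{LZ} H. Li and Y. Zhang, {\em The geometry and dynamics of spiral minimal products}, arXiv:2608.02370.

\bibitem[O]{O} Y.-G. Oh, {\em Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. {\bf 212} (1993), 175--192.

\end{thebibliography}

\end{document}
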